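# Certificates for Extending Surface Homeomorphisms over Handlebodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding whether a fibered knot, given by its monodromy, is homotopy-ribbon is in **NP**. The genus is part of the input, and the monodromy may be given by straight-line programs. More generally, deciding whether a surface homeomorphism extends over some handlebody is in **NP** when 1 is not an eigenvalue of its action on homology. In each fixed genus, this holds with no hypothesis on homology. Deciding whether a pseudo-Anosov map compresses is also in **NP**. These problems were known to be decidable, by work of Casson and Long and of Agol and Ren, but to our knowledge no complexity bound was known.

The certificate is a system of exponentially long disks, checked with the compressed-curve algorithm of Chambers, Lazarus, de Mesmay and Parsa. Our main contribution is the proof that disks of singly exponential length suffice.

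## 1 Introduction

A homeomorphism $\varphi$ of a closed oriented surface $S$ *extends over a handlebody* if it is the restriction of a homeomorphism of some handlebody with boundary $S$. It *compresses* if it extends over some nontrivial compression body. The 3-manifold is not prescribed, and there are infinitely many candidates.

Much of the interest in this question comes from knot concordance. A knot is *homotopy-ribbon* if it bounds a disk in a homotopy 4-ball so that the knot group surjects onto the group of the disk complement. Every ribbon knot has this property. Casson and Gordon [6] proved that a fibered knot is homotopy-ribbon exactly when its monodromy, capped off by a disk, extends over a handlebody. In 1985, Casson and Long [7] gave an algorithm deciding whether a pseudo-Anosov map compresses. Agol and Ren [1] recently treated arbitrary homeomorphisms, and deduced that homotopy-ribbonness of fibered knots is decidable.

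Here we study the complexity of these problems. Call $\varphi$ *knot-like* if 1 is not an eigenvalue of its action on $H_1(S;\mathbb Q)$. The monodromy of a fibered knot in a homology sphere is knot-like, since the Alexander polynomial takes the value $\pm1$ at 1. Our input is a triangulated surface and a *compressed homeomorphism*, as defined in Section 2.2. This covers words in Dehn twists with binary exponents.

**Theorem 1.** *Given a surface $S$ and a knot-like compressed homeomorphism $\varphi$, the problem of deciding whether $\varphi$ extends over a handlebody is in **NP**. In particular, deciding from its monodromy whether a fibered knot is homotopy-ribbon is in **NP**. For each fixed genus, the first statement holds for arbitrary $\varphi$.*

The next result concerns the problem originally solved by Casson and Long.

**Theorem 2.** *Given a surface $S$ and a pseudo-Anosov compressed homeomorphism $\varphi$, the problem of deciding whether $\varphi$ compresses is in **NP**.*

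Both theorems come from a bound on the size of a solution. We write $C(\Delta)$ for the compression body determined by a multicurve $\Delta$.

**Theorem 3.** *There is a polynomial $p$ with the following properties. Let $(S,\varphi)$ be an input of size $n$ and genus $g\ge2$. Call a normal multicurve* small *if it has at most $3g-3$ components and its coordinates are at most $2^{n\,p(g)}$.*

1. *If $\varphi$ is knot-like and extends over a handlebody, then it extends over a handlebody $C(\Delta)$ with $\Delta$ small.*
2. *If $\varphi$ is pseudo-Anosov, then every minimal nontrivial compression body over which it extends is $C(\Delta)$ for a small $\Delta$.*
3. *Statement 1 holds for arbitrary $\varphi$ if $p$ is replaced by a suitable function of $g$.*

We leave three questions open: whether the knot-like hypothesis can be dropped when the genus varies, whether a knot diagram can replace the monodromy as input, and whether these problems are **NP**-hard.

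### 1.1 Related work

**Compressions of homeomorphisms.** Casson and Long [7] use surgery along waves to bound the length of one compressing disk of a pseudo-Anosov map. Our Lemma 11 is a quantitative form of their argument. Biringer, Johnson and Minsky [3] characterize the pseudo-Anosov maps that have a power which compresses. Bonahon [5] studied extensions of reducible maps through the characteristic submanifold, and Agol and Ren [1] classify minimal compressions into six canonical forms. The cases in our Section 6 are of the same kind, and we claim no novelty for them as qualitative statements. We prove what we need directly, in order to control lengths.

**Compressed curves.** Straight-line programs were applied to automorphism groups by Schleimer [14], and to normal curves by Schaefer, Sedgwick and Štefankovič [13] and by Erickson and Nayyeri [9]. Chambers, Lazarus, de Mesmay and Parsa [8] used them to certify that a curve on the boundary of a 3-manifold is contractible. Their key idea is that a compression body with exponentially long disks is still a usable certificate, because its kernel can be tested on compressed curves in polynomial time. We build on this idea and use their test as a subroutine.

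**Certificates in 3-manifold topology.** When the 3-manifold is given, as in [8] or in Baroni's proof that fibredness is in **NP** [2], normal surface theory bounds the size of the certificate. In our problem the 3-manifold is the unknown, so a different argument is required.

### 1.2 Summary of our techniques

Checking a proposed disk system is easy given [8] (Section 3). The work lies in Theorem 3.

The natural approach is to find one short disk, compress, and repeat on the inner boundary. There may be $\Theta(g)$ rounds. If each round raises the lengths to a power, the result is doubly exponential. We avoid this in two ways.

First, we choose disks greedily by length, as in Maskit's proof of the planarity theorem [11]. We show that the induced map on every inner boundary then has the same Lipschitz constant as $\varphi$ (Section 4).

Second, the bound for one round is *linear* in the size of the inner surface. It takes the form of an inequality between intersection numbers, which a theorem of Schrijver [15] converts into a length inequality valid in every metric. We prove this inequality using flat geometry on pseudo-Anosov pieces (Section 5) and a study of waves in the other cases (Section 6). Here we may have to replace the handlebody by its image under a map commuting with the monodromy.

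## 2 Background

Surfaces are oriented, and input homeomorphisms preserve orientation. Closed curves need not be simple. We write $i(\cdot,\cdot)$ for geometric intersection number, extended additively to families of curves. We refer to [10] for mapping class groups.

### 2.1 Compression bodies

Let $\Delta$ be a multicurve on $S$. The compression body $C(\Delta)$ is obtained from $S\times[0,1]$ by attaching 2-handles along $\Delta$ on one side and filling the resulting spheres with balls. The rest of its boundary, other than $S$, is the *inner boundary*. The kernel of $\pi_1S\to\pi_1C(\Delta)$ is the normal closure $N(\Delta)$ of $\Delta$.

We use the following consequences of Dehn's lemma [4, 7].

- A homeomorphism extends over $C(\Delta)$ if and only if it preserves $N(\Delta)$. The same criterion applies to disjoint unions of handlebodies.
- If the curves of $\Delta$ bound disks in a handlebody $V$, then $V$ is obtained from $C(\Delta)$ by gluing handlebodies to its inner boundary. Conversely, any such gluing gives a handlebody.

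A *meridian* is a noncontractible simple curve on the boundary that bounds a disk. Let $A$ and $B$ be intersecting meridians in minimal position. Their disks can be chosen to meet in arcs, called *chords*. A chord that is outermost in the disk of $B$ cuts off an arc $w\subset B$, called a *wave*, whose interior misses $A$. There are at least two waves. The endpoints of $w$ cut $A$ into arcs $a$ and $a'$, and both $w\cup a$ and $w\cup a'$ are meridians.

### 2.2 Encodings

The surface $S$ is a connected simplicial complex of genus $g\geq2$. A *compressed walk* is a straight-line program, that is, a context-free grammar generating a single word, whose letters are directed edges of $S$. A multicurve in normal position is encoded by its normal coordinates, written in binary.

Fix a spanning tree, so that the other edges give generators of $\pi_1S$. A *compressed homeomorphism* $\varphi$ consists of compressed walks for the images of these generators under $\varphi_*$ and $\varphi_*^{-1}$. A product of Dehn twists along simple cycles of the 1-skeleton, with binary exponents, converts to this form in polynomial time.

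We rely on two algorithms.

- Given a normal multicurve $\Delta$ and a compressed closed walk $c$, one can decide in polynomial time whether $c\in N(\Delta)$. One can also decide whether $c$ is contractible [8, Theorems 2 and 3].
- One can count the components of a normal multicurve in polynomial time. If there are polynomially many, one can compute a compressed closed walk homotopic to each [9, 13].

### 2.3 The Nielsen–Thurston decomposition

Let $\psi$ be a homeomorphism of a closed, possibly disconnected, surface $F$ of total genus at most $g$ whose components have genus at least 2. Cutting $F$ along the canonical reduction system $\mathcal R$ gives $O(g)$ *pieces*. The first-return map on each piece is either periodic, of order $O(g)$, or pseudo-Anosov.

A curve of $\mathcal R$ with periodic pieces on both sides is called *twisted*. A nonzero power of $\psi$ that is the identity on these pieces acts near the curve as a nonzero power of the Dehn twist.

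We choose $\psi$ in its isotopy class so that it preserves $\mathcal R$, is periodic on periodic pieces outside thin collars, and has first-return map the identity or a reflection on each curve of $\mathcal R$. If a pseudo-Anosov piece $X$ has an orbit of length $r$ and its first-return map has stretch factor $\lambda$, we set $\mu_X=\lambda^{1/r}$.

## 3 From extension to normal subgroup membership

The following proposition is the verification step for all our certificates.

**Proposition 4.** *Given $S$, a compressed homeomorphism $\varphi$ and a normal multicurve $\Delta$ with at most $3g-3$ components, one can decide in polynomial time whether $\varphi$ extends over $C(\Delta)$, whether $C(\Delta)$ is nontrivial, and whether it is a handlebody.*

*Proof.* Compute a compressed walk for each component $\delta$ of $\Delta$. Substituting the programs for $\varphi_*^{\pm1}$ into it gives compressed walks for $\varphi^{\pm1}(\delta)$, of polynomial size. The map $\varphi$ preserves $N(\Delta)$ exactly when all these walks lie in $N(\Delta)$, which we test with [8].

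The body is nontrivial exactly when some $\delta$ is noncontractible. It is a handlebody exactly when the homology classes of the components span a space of dimension $g$. These classes are found by counting letters in the programs. ∎

## 4 Shortest disk systems

In this section we bound a whole disk system, assuming a statement about a single curve that is proved in Section 6.

Let $\psi$ be a homeomorphism of a closed surface $F$ of total genus at most $g$, with no sphere components. Let $\mu$ be the maximum of 2 and the numbers $\mu_X$. We call a quantity *moderate* if it is at most $\mu^{\mathrm{poly}(g)}$. Throughout, $\mathrm{poly}(g)$ stands for a polynomial with absolute coefficients.

A finite family $\beta$ of noncontractible closed curves is *filling* if $i(c,\beta)>0$ for every noncontractible simple closed curve $c$. Fix such a family. A closed curve $c$ is *dominated* if, for a moderate $M$ and some $k_0\le\mathrm{poly}(g)$,

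$$i(c,t)\le M\sum_{|k|\le k_0}i(\psi^k\beta,t)\qquad\text{for every closed curve }t. \tag{1}$$

The constants do not depend on $\beta$.

**Proposition 5.** *Suppose that $\psi$ is knot-like and extends over a disjoint union $V$ of handlebodies with $\partial V=F$. Then there are a noncontractible closed curve $A\subset F$ that is null-homotopic in $V$, and a homeomorphism $\eta$ commuting with $\psi$ up to isotopy, such that $\eta(A)$ is dominated.*

Domination controls length in every metric.

**Lemma 6.** *Remove finitely many disjoint open disks from $F$, and give the rest any Riemannian metric. Let $\ell_F(c)$ be the infimal length of a curve that avoids the disks and is homotopic to $c$ in $F$. Then (1) implies $\ell_F(c)\le M\sum_{|k|\le k_0}\ell_F(\psi^k\beta)$.*

*Proof.* Schrijver's homotopic circulation theorem [15] says the following. Let $G$ be a graph with edge capacities, embedded in a closed orientable surface, and let $c$ be a closed walk in $G$. Suppose that every closed curve $t$ avoiding the vertices crosses edges of total capacity at least $i(c,t)$. Then some convex combination of closed walks homotopic to $c$ respects the capacities.

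Take for $G$ the union of almost shortest representatives of the curves in (1), in general position, with capacity $M$ on every edge. Since $\beta$ fills, the faces of $G$ are disks, so $c$ is homotopic to a walk in $G$. The hypothesis of the theorem follows from (1). One walk in the convex combination has length at most $M$ times the length of $G$. ∎

The next lemma is the exchange argument of Maskit [11]. Let $V$ be a compression body, possibly a handlebody. Let $\Sigma$ be its outer boundary, or a connected subsurface of it, with a Riemannian metric in which $\partial\Sigma$ is geodesic. Put $N_V=\ker(\pi_1\Sigma\to\pi_1V)$. Call a closed curve *extremal* if it is shortest in $N_V\setminus N$ for some normal subgroup $N\subsetneq N_V$ of $\pi_1\Sigma$.

**Lemma 7.** *Extremal curves are simple, and any two are disjoint or equal. If a path $w$ has its endpoints on an extremal curve $c$, and is homotopic in $V$ to a subarc of $c$, then $w$ is at least as long as the shorter of the two subarcs of $c$ with these endpoints.*

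*Proof.* The cover $\widetilde\Sigma$ corresponding to $N_V$ lies in the boundary of the universal cover of $V$, so it is planar. The curve $c$ lifts to a closed geodesic $\tilde c$. This lift is simple, since otherwise it splits into two shorter loops, one of which is not in $N$.

Let $w$ be a path in $\widetilde\Sigma$ whose endpoints cut $\tilde c$ into arcs $a,a'$. One of the loops $w\cup a$ and $w\cup a'$ is not in $N$, so it is at least as long as $c$. Hence $w$ is at least as long as the shorter of $a$ and $a'$. If $w$ is a geodesic transverse to $\tilde c$, the inequality is strict, because that loop has a corner.

If two distinct lifts of extremal curves met, they would cross at least twice, by planarity. Between two crossings, the shorter arc of each lift would be strictly longer than the shorter arc of the other. This is impossible, so lifts are disjoint or equal. Finally, $c$ is not a proper power: $\pi_1V$ is torsion-free, so a root would be a shorter element of $N_V\setminus N$. ∎

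Give $S$ a smooth metric within a factor $\mathrm{poly}(n)$ of the equilateral one. Write $\ell(c)$ for the length of a shortest curve homotopic to $c$, and $D\le \mathrm{poly}(n)$ for the length of the 1-skeleton. A program of size $n$ generates a word of length $2^{O(n)}$. So there is $L$ with $2\le L\le2^{O(n)}$ such that $\ell(\varphi^{\pm1}c)\le L\,\ell(c)$ for all $c$.

A *greedy system* for $V$ is a sequence $A_1,A_2,\dots$ in which $A_{k+1}$ is a shortest curve in $N_V\setminus N_k$. Here $N_k$ is the normal closure of $A_1,\dots,A_k$. By Lemma 7 these curves are simple and disjoint, and no two are isotopic. So after at most $3g-3$ steps they generate $N_V$. Write $\ell_k=\ell(A_k)$.

If $\varphi$ extends over $V$, we have the following implication:

$$\ell_{k+1}>L\ell_k\quad\Longrightarrow\quad\varphi_*N_k=N_k. \tag{2}$$

Indeed, for $j\le k$ the curves $\varphi^{\pm1}(A_j)$ lie in $N_V$ and are shorter than $A_{k+1}$.

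**Proposition 8.** *If $\varphi$ is knot-like and extends over a handlebody, then it extends over one that has a greedy system of total length at most $D\,L^{\mathrm{poly}(g)}$.*

*Proof.* Among all handlebodies $V$ over which $\varphi$ extends, and all their greedy systems, choose a pair with $(\ell_1,\ell_2,\dots)$ lexicographically least. This is possible because the length spectrum is discrete. Since there are at most $3g-3$ curves, it suffices to prove that

$$\ell_{k+1}\le L^{\mathrm{poly}(g)}(D+\ell_1+\dots+\ell_k). \tag{3}$$

By (2), we may assume that $N_k$ is invariant. This includes the case $k=0$. Put $\Delta=A_1\cup\dots\cup A_k$ and $C=C(\Delta)$, and let $F$ be the inner boundary of $C$. An extension of $\varphi$ over $C$ induces a homeomorphism $\psi$ of $F$.

Let $V'$ be the union of handlebodies complementary to $C$ in $V$. The map $\psi$ preserves the kernels of the maps from $\pi_1$ of the components of $F$ to $\pi_1V$, so it extends over $V'$. It is knot-like, because $H_1(F)$ embeds equivariantly in $H_1(C)$, which is a quotient of $H_1(S)$.

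The surface $F$ is obtained by cutting $S$ along $\Delta$, capping off, and discarding spheres. This defines a length $\ell_F$ as in Lemma 6.

*The Lipschitz constant does not grow.* We claim that $\ell_F(\psi^{\pm1}c)\le L\,\ell_F(c)$ for noncontractible $c$. There is a curve $c'\subset S$ of length at most $L\,\ell_F(c)$ that is homotopic in $C$ to $\psi^{\pm1}c$. The disks bounded by $\Delta$ give a free splitting of $\pi_1C$ in which $c'$ is elliptic. So if $c'$ crosses $\Delta$, it has a subarc with both ends on some $A_j$ that is homotopic in $C$ into the disk of $A_j$.

Replace this subarc by the shorter arc of $A_j$, and push it off $A_j$. By Lemma 7 the length increases by an arbitrarily small amount at most. The class in $C$ is unchanged, and two crossings disappear. We end with a curve disjoint from $\Delta$. The vertex groups of a free splitting form a malnormal family, so this curve is homotopic to $\psi^{\pm1}c$ in $F$. This proves the claim. Iterating it on curves in a pseudo-Anosov piece gives $\mu\le L$.

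*A short filling family.* The 1-skeleton of $S$ and the two sides of $\Delta$ give a cellular graph on $F$ of length at most $D'=D+2(\ell_1+\dots+\ell_k)$. So each component of $F$ has $O(g)$ generating loops of length at most $2D'$. Let $\beta$ consist of these loops and their noncontractible pairwise products. This family fills. Otherwise, all generators and their products would be elliptic in the splitting along some simple curve, contrary to Serre's lemma.

*Conclusion.* Apply Proposition 5 to $\psi$ and $V'$. Lemma 6 and the claim give $\ell_F(\eta A)\le L^{\mathrm{poly}(g)}D'$. Reglue $V'$ to $C$ by $\eta$. Since $\eta$ commutes with $\psi$, this gives a handlebody $V''$ over which $\varphi$ extends. A representative of $\eta A$ in $S\setminus\Delta$ lies in $N_{V''}\setminus N_k$.

By lexicographic minimality, $A_1,\dots,A_k$ begin a greedy system for $V''$, and its next curve has length at least $\ell_{k+1}$. Thus $\ell_{k+1}\le\ell_F(\eta A)$, which gives (3). ∎

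## 5 Pseudo-Anosov pieces

Keep $F$, $\psi$ and $\beta$ as in Section 4, and assume that $F$ has no torus components. Let $X$ be a pseudo-Anosov piece, with first-return map $f$ and stretch factor $\lambda$. Penner's bound [12] gives $\log\lambda\ge1/O(g)$, so $g\le\lambda^{\mathrm{poly}(g)}$.

Collapse each boundary component of $X$ to a puncture. The invariant foliations give a flat structure of area 1. Let $Z$ be the set of singularities and punctures, which has $O(g)$ elements. A *straight segment* has no point of $Z$ in its interior. It is a *saddle connection* if both its ends are in $Z$.

Write $h$ and $v$ for horizontal and vertical variation, and $|\cdot|=h+v$. For a curve or a proper arc, these are measured on its flat geodesic. We scale the structures along each orbit of pieces so that $\psi$ multiplies $v$ by $\mu_X$ and divides $h$ by $\mu_X$.

One free parameter remains for each orbit. Since $\beta$ fills, its flat geodesics in a chosen piece of the orbit can be taken to contain a saddle connection $\tau_0$. We fix the parameter by requiring $h(\tau_0)=v(\tau_0)$.

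The following estimates are effective forms of the minimality of the foliations, in the spirit of Vorobets [16].

**Lemma 9.** *There are $s\le1$ and $R\geq10$, with $1/s$ and $R$ at most $\lambda^{\mathrm{poly}(g)}$, such that:*

1. *Every saddle connection $\tau$ satisfies $h(\tau)v(\tau)\ge s^2$.*
2. *Let $J$ and $I$ be straight segments with $h(J)\ge\max(s/2,v(J))$, $v(I)\ge R$ and $h(I)\le v(I)/R^3$. Then $I$ and $J$ cross at interior points. The same holds with $h$ and $v$ exchanged.*

*Proof.* Call a disk *plain* if it contains at most one point of $Z$. A plain disk is nonpositively curved, after passing to a double branched cover if the cone angle is $\pi$. So its area is at most the square of its perimeter. Moreover, a straight segment in it extends to a geodesic chord, so the $h$ and $v$ of the segment are at most twice those of the boundary.

(1) The product $h(\tau)v(\tau)$ is positive and $f$-invariant. Replacing $\tau$ by an iterate, we may assume that $|\tau|\le2\lambda\sqrt{h(\tau)v(\tau)}$.

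Consider the subsurfaces of the complement of $Z$ filled by $\tau,f\tau,\dots,f^j\tau$. They increase with $j$, so two consecutive ones agree for some $j=O(g)$. That subsurface is invariant, hence is everything. So these $O(g)$ segments cut the surface into plain disks. Comparing area with perimeter gives $1\le\lambda^{\mathrm{poly}(g)}h(\tau)v(\tau)$.

(2) Replace $J$ by a closed segment in its interior with $h(J)=s/4$. Flow from both sides of $J$ parallel to $I$ until the first return to $J$. This produces $r=O(g)$ strips, of total area at most 1. The *height* of a strip is the vertical variation of its longer side.

Put $\rho=100r^2/s^2$. For some $H\in\{1,\rho,\dots,\rho^r\}$, no height lies in $(H,\rho H]$. Take $R\geq10r\rho^{r+1}$, using an upper bound for $r$. Let $U$ be the union of $J$ and the strips of height at most $H$.

The boundary of a thin neighborhood of $U$ follows the sides of these strips and the ends of the tall strips. By the area bound, each such end has horizontal variation at most $4/(\rho H)$. So this boundary has total variations

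$$v\le3rH,\qquad h\le 9r/(\rho H).$$

Their product is less than $s^2$. By (1), each boundary curve bounds a plain disk, since otherwise its geodesic representative would contain a saddle connection. None of these disks contains $J$, as $18r/\rho<s/4$. So they make up the complement of the neighborhood.

Suppose that $I$ misses $J$. Remove a part of vertical variation slightly more than $H$ from each end of $I$. What remains misses $U$, so it lies in one of the disks. Hence $v(I)\le3H+6rH<R$, a contradiction. ∎

We need a bound in the other direction too. Let $b\subset X$ be a nonperipheral simple closed curve, and let $a$ be a family of essential arcs or nonperipheral closed curves in $X$. Then

$$i(b,a)=O\big(|b|\,|a|/s^2\big). \tag{4}$$

To see this, draw both along flat geodesics. Go around the points of $Z$ on tiny circles, with those of $a$ inside those of $b$. Cut the saddle connections into parts of length at most $s/4$. There are $O(|b|/s)$ and $O(|a|/s)$ parts. Each pair of parts accounts for $O(1)$ crossings, because the simple curve $b$ turns at most twice around any circle.

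**Lemma 10.** *Every boundary curve of $X$ is dominated, and so is every simple closed curve $b\subset X$ with $|b|$ moderate.*

*Proof.* Applying $O(g)$ powers of $\psi$, we may assume that $X$ is the piece containing $\tau_0$. By Lemma 9 and Penner's bound, there is $k\le\mathrm{poly}(g)$ such that $f^k\tau_0$ satisfies the hypotheses on $I$, and $f^{-k}\tau_0$ satisfies them with $h$ and $v$ exchanged.

Let $t$ be a closed curve in minimal position with $\mathcal R$, and let $a=t\cap X$. We may assume that $a$ is nonempty and is not a peripheral curve. Represent $a$ by saddle connections. Each of them has $\max(h,v)\ge s$, so we can cut $a$ into at least $|a|/2$ straight segments with $\max(h,v)\geq s/2$.

By Lemma 9, each segment crosses $f^k\tau_0$ or $f^{-k}\tau_0$. Transverse crossings of flat geodesics at regular points correspond to distinct linked pairs of lifts, so none can be removed by a homotopy. Therefore

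$$i(f^k\beta,t)+i(f^{-k}\beta,t)\ge|a|/2 .$$

Together with (4), this dominates $b$. A boundary curve meets $t$ at most $2|a|/s$ times, since each arc of $a$ has length at least $s$. ∎

**Lemma 11.** *Suppose that $\psi$ extends over a compact 3-manifold $V$ with $F\subset\partial V$. If $X$ contains a meridian and no component of $\partial X$ is one, then $X$ contains a dominated meridian.*

*Proof.* Choose a meridian $A\subset X$ with $|A|$ minimal. After exchanging $f$ with $f^{-1}$ and $h$ with $v$ if necessary, its geodesic contains a segment $J$ as in Lemma 9.

Let $B=f^kA$ with $k$ large. This is a meridian whose straight parts are arbitrarily long and steep. Flat geodesics are limits of geodesics for negatively curved metrics, so we can put $A$ and $B$ in minimal position arbitrarily close to their flat geodesics.

By Lemma 9 they intersect, and a wave $w\subset B$ cannot follow a straight part for vertical distance $R+1$. So $w$ meets at most two straight parts, and its flat length is at most $3R$. Surgery along $w$, keeping the shorter half of $A$, gives a meridian in $X$. Minimality yields $|A|\le|A|/2+3R$. Now apply Lemma 10. ∎

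## 6 Finding a dominated curve

In this section we prove Proposition 5. Until the last proof, $F$ has no torus components.

We use the following observation several times. Suppose that $c$ is homotopic to a closed walk in a union of hyperbolic geodesics, using each edge at most $M$ times. Then $i(c,t)$ is at most $M$ times the total intersection number of $t$ with these geodesics.

The knot-like hypothesis enters only through two facts.

- **(F1)** The quotient by $\psi$ of the graph dual to $\mathcal R$ is a forest. An edge whose ends are exchanged by a power of $\psi$ becomes a pendant half-edge.
- **(F2)** The quotient of a periodic piece by its first-return map has genus zero.

If either failed, we could pull back a nonzero class from the quotient to a nonzero $\psi$-invariant class in $H^1(F;\mathbb Q)$.

### 6.1 Reducing curves and periodic pieces

**Lemma 12.** *Let $\gamma$ be twisted. There is $e\le\mathrm{poly}(g)$ with the following property, for any hyperbolic metric. Take a strand of a closed geodesic $c$ that crosses the standard collar of $\gamma$, and the corresponding strand of $\psi^{ke}c$. Their numbers of turns around the collar differ by at least $|k|-4$. Consequently, every curve of $\mathcal R$ is dominated.*

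*Proof.* Choose $e$ so that $\psi^e$ is isotopic to the identity on both adjacent pieces and preserves $\gamma$ with its sides. It twists $a\neq0$ times about $\gamma$. Project the endpoints of a lift of the strand to the corresponding lift of $\gamma$.

A suitable lift of $\psi^{ke}$ fixes the limit points of the adjacent piece on one side, and shifts those on the other side by $ka$ periods. So it changes the signed distance between the two projections by $ka$ periods, with an error of at most two. The part of a geodesic outside the collar projects to at most half a period on each side. This gives the first statement.

Take $k=9$, and a strand of $\beta$ crossing $\gamma$. Any strand of a geodesic $t$ that crosses the collar meets this strand or the corresponding strand of $\psi^{9e}\beta$. So $i(\gamma,t)\le i(\beta,t)+i(\psi^{9e}\beta,t)$. The curves of $\mathcal R$ that are not twisted are covered by Lemma 10. ∎

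**Lemma 13.** *Proposition 5 holds if some periodic piece $P$ contains a meridian.*

*Proof.* Remove thin collars from $P$. The first-return map $\psi^r$ generates a cyclic group of order $d=O(g)$, acting by isometries of a hyperbolic metric with geodesic boundary. This group preserves $\ker(\pi_1P\to\pi_1V)$.

Let $A$ be a shortest nontrivial curve in the kernel. By Lemma 7, it is simple and its translates are disjoint or equal. Let $\Sigma$ be the quotient of $P$ with small disks around the cone points removed. Then $A$ is isotopic to a component of the preimage of a simple closed curve $\bar A\subset\Sigma$. If $A$ projects to an arc, take the boundary of a neighborhood of that arc. By (F2), $\Sigma$ is planar, so $\bar A$ divides its boundary circles into two sets.

Let $G$ be the union of $\partial P$ and the geodesic representatives in $P$ of the components of $\psi^{rj}\beta\cap P$, for $0\le j<d$. Arcs are taken orthogonal to the boundary. The graph $G$ is invariant, and its faces are disks because $\beta$ fills. These representatives minimize intersections. Together with Lemma 12, this shows that every closed walk in $G$ using each edge $O(g)$ times is dominated.

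Project $G$ to the quotient. Replace each cone point by its small circle, joining the circle to the graph by one edge if it lies inside a face. This gives a connected graph $\bar G\subset\Sigma$ containing $\partial\Sigma$.

Push a spanning tree of $\bar G$ into the interior of $\Sigma$, and join it to the circles on one side of $\bar A$. The boundary of a neighborhood of the result is a simple closed curve $\bar A'$ inducing the same division as $\bar A$. It follows each edge of $\bar G$ at most three times. So each component of its preimage is homotopic to a walk in $G$ using each edge $O(d)$ times, and is dominated.

Choose a homeomorphism of $\Sigma$ that is the identity near $\partial\Sigma$ and takes $\bar A$ to $\bar A'$. It acts trivially on $H_1(\Sigma)$, so it lifts to a homeomorphism $\eta$ of $P$ commuting with $\psi^r$. Extend $\eta$ to the orbit of $P$ by conjugating with $\psi$.

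Over each boundary circle $b$ of the quotient of $P$, the map $\eta$ agrees with a single power $\psi^{re_b}$. By (F1), the rest of the orbit of the component of $F$ containing $P$ splits into disjoint invariant regions, one attached over each $b$. Define $\eta=\psi^{re_b}$ on that region, and let $\eta$ be the identity on all other components. Then $\eta$ commutes with $\psi$, and $\eta(A)$ is dominated. ∎

### 6.2 Incompressible pieces

If no piece contains a meridian, we find two pseudo-Anosov pieces that are parallel in $V$.

**Lemma 14.** *Suppose that every piece is $\pi_1$-injective in $V$. Then some $\gamma\in\mathcal R$ has pseudo-Anosov pieces $X_1,X_2$ on its two sides, possibly equal, and there is a homeomorphism $\sigma:X_1\to X_2$ with these properties:*

- *It is the identity on $\gamma$, and each loop in $X_1$ based on $\gamma$ is homotopic in $V$ to its image.*
- *It multiplies $h$ by a constant $\kappa$ and divides $v$ by $\kappa$.*
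- *If $X_1$ and $X_2$ lie in the same $\psi$-orbit, then $\kappa=1$.*

*Proof.* Let $m>0$ be the least value of $i(A,\mathcal R)$ over all meridians, and call a meridian *tight* if it attains this value.

*Step 1: two tight meridians.* Let $A$ and $B$ be tight and intersecting, with $A$, $B$ and $\mathcal R$ pairwise in minimal position and without triple points. For a wave $w\subset B$, both surgered meridians cross $\mathcal R$ at least $m$ times. So $w$ contains at least $m/2$ points of $\mathcal R$.

Hence $B$ has exactly two waves, each containing $m/2$ such points, and every chord separates the two waves. Exactly two arcs of $B\setminus\mathcal R$ meet $A$, and each chord has one endpoint on each of them. The same holds with $A$ and $B$ exchanged.

Let $\theta$ be a positive power of $\psi$ that preserves every piece and every side of every curve of $\mathcal R$, and is isotopic to the identity on periodic pieces. Isotope it to fix $\mathcal R$ pointwise, and to be the identity on periodic pieces away from the twisted curves. Fix a tight $A$, and put $B=\theta^kA$ with $k$ large.

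*Step 2: $A$ crosses no twisted curve.* Suppose it crosses a twisted curve $\gamma$, and use geodesic representatives. By Lemma 12, for suitable large $k$, a strand of $B$ in the collar of $\gamma$ is cut by $A$ into many subarcs.

Any circle at constant distance from $\gamma$ inside the collar can serve as the representative of $\gamma$ in Step 1. Each subarc is crossed by such a circle, so each subarc is a wave. But there are only two waves.

*Step 3: two subgroups coincide in $\pi_1V$.* By Step 2, some arc $x$ of $A\setminus\mathcal R$ lies in a pseudo-Anosov piece $X_1$. For large $k$, every such arc meets the corresponding arc of $B$. Let $x'$ be the arc of $B$ corresponding to $x$. Let $y$ and $y'$ be the other two arcs given by Step 1, and let $X_2$ be the piece containing $y$.

Let $u$ be the part of $A$ running from an endpoint $p$ of $x$ to an endpoint $p'$ of $y$. The arcs of $u\setminus\mathcal R$ miss $B$, so they lie in periodic pieces. By Step 2, $u$ is a point or a single arc. In both cases $\theta$ fixes $u$.

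A chord starting in $x\cap x'$ ends in $y\cap y'$. The regions between chords in the two disks therefore give homotopies in $V$, carrying each loop in $x\cup x'$ at $p$ to a path $u\,z\,u^{-1}$, where $z$ is a loop in $y\cup y'$.

For large $k$, every essential arc or nonperipheral curve of $X_1$ meets $x\cup x'$. So this connected graph carries all of $\pi_1X_1$. Conjugation by $u$ in $V$ thus defines an injection

$$\sigma_*:\pi_1(X_1,p)\to\pi_1(X_2,p')$$

that commutes with $\theta_*$. If $X_2$ were periodic, $\theta_*$ would act trivially on its group, and hence on $\pi_1X_1$. So $X_2$ is pseudo-Anosov.

Let $\gamma$ and $\gamma'$ be the boundary loops at $p$ and $p'$. A pseudo-Anosov map fixes no essential arc, so the only elements of $\pi_1(X_2,p')$ fixed by $\theta_*$ are the powers of $\gamma'$. Thus $\gamma=u\gamma'^{\,j}u^{-1}$ in $\pi_1V$ for some $j$.

If $u$ were an essential arc of a periodic piece, this relation would fail in the fundamental group of that piece, contradicting injectivity. So $u$ is a point, and $\gamma=\gamma'$. Exchanging $x$ and $y$ shows that $\sigma_*$ is an isomorphism.

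*Step 4: the homeomorphism.* The peripheral conjugacy classes are exactly those periodic under $\theta$, so $\sigma_*$ preserves them. By the Dehn–Nielsen–Baer theorem, $\sigma_*$ is induced by a homeomorphism $\sigma$ that is the identity on $\gamma$. It conjugates the two pseudo-Anosov maps, so it matches their foliations. Both flat structures have area 1, which gives the second property.

Finally, suppose that $X_2=\psi^jX_1$, and let $r$ be the length of their orbit. Composing the maps $\psi^{ij}\sigma\psi^{-ij}$ for $0\le i<r$ gives a homeomorphism of $X_1$. It multiplies $h$ by $\kappa^r$ and preserves free homotopy classes in $V$.

A conjugacy class of a free group meets a finitely generated subgroup in only finitely many conjugacy classes of that subgroup. So every closed curve has a finite orbit under this homeomorphism, and $\kappa=1$. ∎

*Proof of Proposition 5.* Suppose first that $F$ has a torus component, with first-return map $\psi^r$ and meridian $A$. The map $\psi^r$ preserves the slope of $A$.

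If it acts on homology by $\pm1$, we can move $A$ to the slope of a member of $\beta$ by a map commuting with $\psi^r$, and transport this map along the orbit. Otherwise, for some $b\in\beta$, one of the classes $\psi^rb\pm b$ is a nonzero multiple of $A$. Then $i(A,t)\le i(b,t)+i(\psi^rb,t)$.

Now assume that there are no tori. If a curve of $\mathcal R$ is a meridian, use Lemma 12. Otherwise, if a piece contains a meridian, use Lemma 11 or Lemma 13. In the remaining case, the loop theorem shows that Lemma 14 applies.

*Making $\kappa$ moderate.* If $X_1$ and $X_2$ lie in the same orbit, then $\kappa=1$. If not, (F1) shows that the orbit of $\gamma$ cuts off an invariant subsurface containing $X_2$ but not $X_1$. Let $e=O(g)$ be the number of curves in this orbit.

The map equal to $\psi^e$ on that subsurface and to the identity elsewhere is a homeomorphism commuting with $\psi$. Regluing $V$ by its $j$-th power multiplies $\kappa$ by $\mu_{X_2}^{-ej}$. So we may assume that $1\le\kappa\le\mu^{e}$.

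*Choosing the curve.* By Lemma 9, every point of $X_i$ lies within distance $R+s$ of $Z$. So a Delaunay triangulation has $O(g)$ edges, all of moderate length. From it we obtain a nonperipheral simple closed curve $b_i\subset X_i$ of moderate length. We also obtain an essential simple arc $z\subset X_1$ of moderate length, with both ends on the side of $\gamma$ where $\sigma$ is the identity.

The arc $\sigma(z)$ has moderate length too. The closed curve $A=z\cup\sigma(z)$ is noncontractible in $F$ and null-homotopic in $V$.

*Dominating it.* The first $O(g)$ iterates of $b_i$ under the first-return map fill $X_i$. They are dominated by Lemma 10. Let $G$ be the union of their hyperbolic geodesics, for $i=1,2$, taking the same family twice if $X_1=X_2$. By (4), we may arrange that $A$ crosses $G$ a moderate number of times.

The face $U$ of $G$ containing $\gamma$ is an annulus. Some geodesic of $\beta$ crosses $\gamma$, so it has a subarc $a$ running across $U$. This subarc meets $\gamma$ only once, so it covers each part of that geodesic at most twice.

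Exactly two arcs of $A\cap U$ cross $\gamma$, and they are disjoint. After applying a power of the twist about $\gamma$, each of them is homotopic to $a$ together with at most two turns around each component of $\partial U$. Every other arc of $A\setminus G$ is embedded in a disk, or in an annulus with both ends on the same boundary circle, so it can be pushed onto the boundary of that region.

The twisted copy of $A$ is therefore homotopic to a walk in $G\cup a$ using each edge a moderate number of times. Hence it is dominated. We perform the same twist about every curve in the orbit of $\gamma$. This multitwist commutes with $\psi$ up to isotopy, and its other factors do not move $A$. ∎

**Remark 15.** Without the knot-like hypothesis, Proposition 5 still holds if $\mathrm{poly}(g)$ is replaced by some function of $g$. Only the uses of (F1) and (F2) need to change.

In the last proof, choose $e$ so that $\psi^e$ fixes all of $\mathcal R$ with its sides. Use $\psi^e$ on the orbit of $X_2$ and the identity elsewhere.

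In Lemma 13, consider the mapping classes of $\Sigma$ with a lift that commutes with the deck group and is the identity on $\partial P$. They form a subgroup of finite index, so they have finitely many orbits of simple closed curves. Such lifts extend to $F$ by conjugation along the orbit of $P$, and by the identity elsewhere. Now delete edges of $\bar G$ to obtain a minimal spine of $\Sigma$, or of $\Sigma$ minus a point if $\Sigma$ is closed. For given $g$, there are finitely many types of triples consisting of $\Sigma$, this spine and the cover. So each orbit has a representative that follows each edge a number of times bounded in terms of $g$.

## Proofs of the main theorems

*Proof of Theorem 3.* For statement 1, Proposition 8 gives at most $3g-3$ disjoint simple curves of total length at most $D\,L^{\mathrm{poly}(g)}\le2^{n\,\mathrm{poly}(g)}$. Radial projection from suitably chosen points in the triangles isotopes them close to the 1-skeleton. This increases their length by a factor of at most $\mathrm{poly}(n)$. They then cross the edges at most $2^{n\,\mathrm{poly}(g)}$ times, and normalization does not increase this number. Statement 3 follows in the same way from Remark 15.

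For statement 2, take a greedy system for a minimal compression body. Apply Lemma 11 with $F=X=S$ and the filling family from the proof of Proposition 8. With Lemma 6, this gives $\ell_1\le D\,L^{\mathrm{poly}(g)}$. By minimality, no intermediate subgroup $N_k$ is invariant. So (2) gives $\ell_{k+1}\le L\ell_k$ for every $k$, and we conclude as before. ∎

*Proof of Theorems 1 and 2.* The certificate is the vector of normal coordinates of the multicurve $\Delta$ from Theorem 3. Since $g\le n$, it has polynomial bit size under the hypotheses of either theorem. For Theorem 2, note that every nontrivial invariant compression body contains a minimal one.

The verifier counts the components of $\Delta$, and rejects if there are more than $3g-3$. It then uses Proposition 4 to check that $\varphi$ extends over $C(\Delta)$, and that $C(\Delta)$ is a handlebody (for Theorem 1) or nontrivial (for Theorem 2). An accepted certificate exhibits an extension, and every positive instance has an accepted certificate.

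The statement about knots follows from the theorem of Casson and Gordon [6]. In genus at most 1, the question is whether the monodromy preserves a slope, which is read off from its action on homology. ∎
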